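\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Maximizing measures and Ricci curvature]
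{Maximizing measures for eigenvalues on spaces with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We maximize the $k$-th eigenvalue of the Laplacian among measures of given mass on a compact metric measure space. If balls of radius $r$ have volume $o(r^2)$, then under mild structural assumptions maximizers exist and are energy measures of harmonic maps into the Hilbert sphere. Our main theorem shows that on $\RCD(K,6)$ spaces these maps are Lipschitz and take values in a finite-dimensional sphere. This covers all compact Alexandrov spaces of dimension $3$ to $6$, and it fails in dimension $7$. The proof rests on a gradient estimate that uses neither a monotonicity formula nor tangent maps. It also gives a Liouville theorem for harmonic maps into a hemisphere under nonnegative Ricci curvature, in the optimal range of dimensions.
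\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $(X,\dist,\m)$ be a compact, infinitesimally Hilbertian metric measure space, with $\m$ finite and of full support, and let $\E(f):=\int_X|\nabla f|^2\,d\m$ be its Dirichlet energy. For a finite nonatomic measure $\mu\ne0$ on $X$ and an integer $k\ge1$, set
\begin{equation}\label{def_eigen}
\la_k(\mu):=\inf_E\sup_{f\in E\setminus\{0\}}\frac{\E(f)}{\int_Xf^2\,d\mu},
\end{equation}
where $E$ ranges over the $(k+1)$-dimensional subspaces of $\Lip(X)$ that inject into $L^2(\mu)$.

\begin{definition}
We call $\mu$ \emph{maximizing} for the $k$-th eigenvalue if it attains
\begin{equation}\label{prob_max}
\Lambda_k(X):=\sup\{\la_k(\mu)\,\mu(X):\ \mu\ne0\text{ finite and nonatomic}\}.
\end{equation}
\end{definition}

On closed Riemannian manifolds, the existence and regularity of maximizing measures are now well understood. We address both questions when $X$ is singular, and in particular when it is an $\RCD(K,N)$ space, that is, a space with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense.

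\subsection{Connections with harmonic maps into spheres}

On a closed surface, \eqref{prob_max} is Kokarev's relaxation \cite{Ko} of the problem of maximizing eigenvalues in a conformal class. Unless bubbles form, the supremum is attained by the energy density of a harmonic map into a sphere, see \cite{Pe,KNPP2}. On closed manifolds of dimension $3\le n\le5$, Karpukhin and Stern \cite{KS} proved that $\Lambda_1$ is always attained by a smooth harmonic map. Vinokurov \cite{V1} treated all $k$ and all $n\ge3$. His maps are smooth for $n\le6$, and he showed that singularities do occur on round spheres for $n\ge7$. That every maximizer comes from a harmonic map was proved by Ambrosio and Siclari \cite{AS} when $H^1$ embeds compactly in $L^2(\mu)$, and by Vinokurov \cite{V2} without this assumption. The latter paper also covers domains with continuous boundary. There, regularity up to the boundary and finite dimensionality of the target are left open in general, see \cite[Section 1.1]{V2}.

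The maps produced in this way are locally stable in the following sense, which makes sense on noncompact spaces too. For $u=(u_i)$ with values in $\ell^2$ we write $|\nabla u|^2:=\sum_i|\nabla u_i|^2$, and $\Sp^\infty$ denotes the unit sphere of $\ell^2$.

\begin{definition}\label{def_stable}
Let $\Omega\subset X$ be open and let $u\in H^1_\loc(\Omega;\ell^2)$ take values in $\Sp^\infty$. We say that $u$ is \emph{harmonic} in $\Omega$ if
\begin{equation}\label{eq_harm}
\int\langle\nabla u_i,\nabla\phi\rangle\,d\m=\int|\nabla u|^2u_i\phi\,d\m
\qquad\text{for all }i\text{ and all }\phi\in\Lip_c(\Omega).
\end{equation}
We say that it is \emph{spectrally stable}, or just \emph{stable}, in $\Omega$ if
\begin{equation}\label{ineq_stable}
\int|\nabla u|^2\phi^2\,d\m\le\int|\nabla\phi|^2\,d\m
\qquad\text{for all }\phi\in\Lip_c(\Omega).
\end{equation}
\end{definition}

The model case is a harmonic map into an open hemisphere. Energy minimizers with values in a closed hemisphere are smooth in dimension $n\le6$, by Giaquinta and Sou\v{c}ek \cite{GS} and Schoen and Uhlenbeck \cite{SU}. This threshold is optimal by J\"ager and Kaul \cite{JK}. We refer to \cite{LW,Li} for maps that are stable in the usual, weaker sense. These regularity results use the monotonicity formula to reduce the problem to homogeneous maps on Euclidean space.

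That reduction is not available under a lower Ricci bound alone. The monotonicity formula requires control on the Hessian of the distance function, and the tangent spaces of an $\RCD$ space need not be cones. Lipschitz regularity of harmonic maps from Alexandrov and $\RCD$ spaces is known for nonpositively curved targets \cite{ZZ,MS,Gi2}. For positively curved targets, the classical gradient estimate under a Ricci bound is due to Choi \cite{Cho}, after Cheng \cite{Che}. For a sphere it requires the image to lie in a ball of radius less than $\pi/2$, and it degenerates as the radius tends to $\pi/2$.

\subsection{Main results}

The existence theory needs only the following assumptions on the compact space $X$.
\begin{itemize}
\item[(A1)] $(X,\dist)$ is a doubling metric space.
\item[(A2)] The embedding $H^1(X)\hookrightarrow L^2(\m)$ is compact, and only constants have zero energy.
\item[(A3)] $\omega(r):=\sup\{s^{-2}\m(B_s(x)):x\in X,\ 0<s\le r\}$ tends to $0$ as $r\to0^+$.
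\end{itemize}
Conditions (A1) and (A2) hold when $\m$ is doubling and supports a Poincar\'e inequality. Thus all three hold on compact connected sub-Riemannian manifolds of dimension at least $3$ with a smooth volume. On a compact $\RCD(K,N)$ space with $N<\infty$, only (A3) is a restriction.

\begin{proposition}\label{prop_exist}
Assume {\rm(A1)--(A3)} and let $k\ge1$. Then $0<\Lambda_k(X)<\infty$ and a maximizing measure exists. For every maximizing measure $\mu$ there is a harmonic map $u:X\to\Sp^\infty$, stable in a neighborhood of each point, such that
\begin{equation}\label{eq_mu}
\la_k(\mu)\,\mu=|\nabla u|^2\,\m.
\end{equation}
\end{proposition}

For Riemannian domains this is proved in \cite{V2} by nonsmooth analysis. We use instead a penalization, which makes the eigenspaces finite-dimensional. Two steps are taken from \cite[Section 3]{AS}. The first is to combine variations that add mass outside the support of $\mu$ with a Hahn--Banach argument, in order to obtain $|u|\ge1$ almost everywhere. The second is to upgrade this inequality to an equality by means of the equation.

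The central result of the paper concerns regularity. Recall that every $\RCD(K,N)$ space with $N\le6$ is an $\RCD(K,6)$ space.

\begin{theorem}\label{theor_main}
Let $X$ be a compact $\RCD(K,6)$ space satisfying {\rm(A3)}, and let $k\ge1$. Then $\Lambda_k(X)$ is attained. Every maximizing measure satisfies \eqref{eq_mu} for a nonconstant Lipschitz harmonic map $u$ from $X$ into a finite-dimensional round sphere. In particular, it has bounded density with respect to $\m$.
\end{theorem}

No noncollapsing assumption is made. The theorem follows from a local estimate, for which neither compactness nor (A3) is needed.

\begin{theorem}\label{theor_grad}
There is an absolute constant $C$ with the following property. Let $X$ be an $\RCD(K,6)$ space with $K\le0$, and let $u:B_R(x)\to\Sp^\infty$ be harmonic and stable. Then
\begin{equation}\label{ineq_grad}
|\nabla u|\le C\Big(\frac1R+\sqrt{|K|}\Big)\qquad\m\text{-a.e. in }B_{R/2}(x).
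\end{equation}
\end{theorem}

To our knowledge, \eqref{ineq_grad} is new even for smooth maps on smooth six-dimensional manifolds. We combine Bochner's inequality with stability, in the manner of Schoen, Simon and Yau \cite{SSY}, to bound $|\nabla u|$ in $L^p$ for some $p>6$. If \eqref{ineq_stable} is tested with powers of $|\nabla u|$, this computation stops short of $p=6$, even with the refined Kato inequality used in \cite{LW}. However, its two losses occur at different maps. Writing $G:=\sum_i\nabla u_i\otimes\nabla u_i$, the Kato inequality is weakest when $G$ has rank one, whereas the curvature term $|\nabla u|^4-|G|^2$ is largest when $G$ is a multiple of the identity. We therefore build the test function from
\[
F:=\Big(\frac{13}{15}|\nabla u|^4-\frac15|G|^2\Big)^{1/2},
\]
which distinguishes the two cases. This gives $p=6.04$.

An $n$-dimensional compact Alexandrov space with its Hausdorff measure is an $\RCD(K,n)$ space for some $K$, see \cite{Pet,ZZ0}, and its balls have measure at most $Cr^n$. Since $\Lambda_k(X)\ge\la_k(\m)\m(X)\to\infty$, we obtain the following consequence.

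\begin{corollary}\label{cor_alex}
Theorem \ref{theor_main} applies to every compact Alexandrov space of dimension $3\le n\le6$, with or without boundary. Each such space carries Lipschitz harmonic maps into finite-dimensional round spheres with arbitrarily large energy.
\end{corollary}

For a convex body in $\R^n$, \eqref{def_eigen} is a weighted Neumann eigenvalue. For $3\le n\le6$ the corollary then gives Lipschitz regularity up to the boundary and a finite-dimensional target, with no smoothness assumption on the boundary.

Theorem \ref{theor_grad} also extends the Liouville theorem of \cite{Cho}, for spherical targets, to the whole hemisphere.

\begin{corollary}\label{cor_liouville}
Let $M$ be a complete connected Riemannian manifold of dimension at most $6$ with nonnegative Ricci curvature. Then every smooth harmonic map from $M$ into an open hemisphere is constant.
\end{corollary}

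\begin{remark}\label{rem_sharp}
The number $6$ cannot be replaced by $7$ in any of these statements. For Theorem \ref{theor_grad}, the map $x/|x|$ on $\R^7$ has energy density $6/|x|^2$, so it is stable by Hardy's inequality. For Corollary \ref{cor_liouville} see \cite{JK,SU}, and for Theorem \ref{theor_main} see the examples on $\Sp^7$ in \cite{V1}. We make no claim for $6<N<7$. Moreover, (A3) cannot be weakened to the boundedness of $\omega$, since on $\Sp^2$ the supremum is not attained for $k\ge2$, see \cite{KNPP1,V2}.
\end{remark}

Section \ref{sec_func} fixes the setting and contains the proof of Proposition \ref{prop_exist}. Section \ref{sec_reg} is devoted to Theorem \ref{theor_grad}, from which we deduce Theorem \ref{theor_main} and Corollary \ref{cor_liouville}.

\section{Functional setting, nonconcentration and penalized variations}\label{sec_func}

Throughout this section $X$ is compact and satisfies (A1)--(A3).

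\subsection{Functional setting}

We use the first order calculus on infinitesimally Hilbertian spaces, see \cite{AGS,Gi}. The space $H^1=H^1(X)$ is a Hilbert space in which Lipschitz functions are dense. Gradients obey the Leibniz and chain rules, and $\nabla f=0$ a.e. on each level set of $f$. By truncating to finitely many coordinates, the chain rule extends to $\Phi\circ u$ when $u\in H^1(X;\ell^2)$ and $\Phi$ is a $C^1$ map on $\ell^2$ with bounded differential.

For a finite measure $\mu$, let
\[
Q_\mu(f):=\E(f)-\int_Xf^2\,d\mu,\qquad f\in\Lip(X),
\]
and let $\ind\mu$ be the supremum of the dimensions of the subspaces on which $Q_\mu$ is negative definite. By \eqref{def_eigen}, $\la_k(\mu)\ge1$ if and only if $\ind\mu\le k$. Hence, by scaling,
\begin{equation}\label{prob_index}
\Lambda_k(X)=\sup\{\mu(X):\ \mu\text{ nonatomic},\ \ind\mu\le k\}.
\end{equation}
The condition $\ind\mu\le k$ is closed under weak$^*$ convergence, because negative definiteness on a fixed finite-dimensional space is an open condition. By (A3) the measure $\m$ is nonatomic, and then $\Lambda_k(X)\ge\la_k(\m)\m(X)>0$ by (A2).

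We shall use the cutoff functions
\begin{equation}\label{def_cutoff}
\chi_{x,s}:=\min\big\{1,(2-\dist(x,\cdot)/s)_+\big\},\qquad\text{for which}\qquad\E(\chi_{x,s})\le4\omega(2s).
\end{equation}

\subsection{Nonconcentration for measures of finite index}

The next bound is an elementary form of the method of disjointly supported test functions of \cite{Kor,GNY}.

\begin{proposition}\label{prop_mass}
There is a constant $C$, depending only on $k$ and on the doubling constant, such that every nonatomic $\mu$ with $\ind\mu\le k$ satisfies
\begin{equation}\label{ineq_mass}
\mu(B_r(x))\le C\omega(4r)\qquad\text{for all }x\in X,\ r>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be such that every ball of radius $4s$ is covered by $M$ closed balls of radius $s/2$. Let $\nu_0$ be the restriction of $\mu$ to $B_r(x)$, and set $\delta:=\nu_0(X)/(kM+1)$. We may assume $\delta>0$.

Suppose that $\nu_j\le\nu_0$ has been defined and has mass at least $\delta$. Let $s_j$ be the least radius of a closed ball of $\nu_j$-measure at least $\delta$, and let $x_j$ be the center of such a ball. The minimum exists and $0<s_j\le r$, since $X$ is compact and $\nu_j$ is nonatomic. By minimality, $\nu_j(B_{4s_j}(x_j))\le M\delta$. Let $\nu_{j+1}$ be the restriction of $\nu_j$ to the complement of $B_{4s_j}(x_j)$. By the choice of $\delta$, this construction can be carried out for $j=0,\dots,k$.

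The functions
\[
f_j:=\chi_{x_j,s_j}\prod_{i<j}(1-\chi_{x_i,2s_i}),\qquad j=0,\dots,k,
\]
satisfy $f_if_j=0$ for $i\ne j$, so they are $Q_\mu$-orthogonal. Moreover $\int f_j^2\,d\mu\ge\delta$ and $\E(f_j)\le4(k+1)^2\omega(4r)$. Since $\ind\mu\le k$, we have $Q_\mu(f_j)\ge0$ for some $j$. Therefore $\delta\le4(k+1)^2\omega(4r)$.
\end{proof}

\begin{proposition}\label{prop_local}
Let $\mu$ be nonatomic with $\ind\mu<\infty$. Then every $x\in X$ is the center of a ball $B$ such that $Q_\mu\ge0$ on $\Lip_c(B)$. Furthermore, there is a constant $C_\mu$ such that
\begin{equation}\label{ineq_trace}
\int_Xf^2\,d\mu\le\E(f)+C_\mu\int_Xf^2\,d\m\qquad\text{for all }f\in\Lip(X).
\end{equation}
\end{proposition}

\begin{proof}
If $f$ is Lipschitz, then $f\chi_{x,s}\to0$ in $H^1$ and in $L^2(\mu)$ as $s\to0^+$, by \eqref{def_cutoff} and (A3). So, if $Q_\mu(f)<0$, the same holds for $f(1-\chi_{x,s})$ with $s$ small, and this function vanishes near $x$. If the first claim failed at $x$, we would obtain infinitely many functions with disjoint supports on which $Q_\mu$ is negative. This contradicts $\ind\mu<\infty$.

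Now choose finitely many Lipschitz functions $\eta_j$, each supported in one of these balls, with $\sum_j\eta_j^2=1$. Then
\[
\int_Xf^2\,d\mu\le\sum_j\E(\eta_jf)=\E(f)+\int_Xf^2\sum_j|\nabla\eta_j|^2\,d\m.\qedhere
\]
\end{proof}

By \eqref{ineq_trace}, the identity on Lipschitz functions extends to a bounded operator $T:H^1\to L^2(\mu)$, which need not be compact. We let it act componentwise on $H^1(X;\ell^2)$. The form $Q_\mu$ extends continuously to $H^1$, with the same index.

We record two properties of $T$. First, if $\Phi$ is a $C^1$ map from $\ell^2$ to $\R$ or to $\ell^2$ with bounded differential, then
\begin{equation}\label{eq_trace_comp}
T(\Phi\circ u)=\Phi\circ Tu.
\end{equation}
Indeed, approximate $u$ in $H^1$ by Lipschitz maps $u^l$ with finitely many nonzero components. Then $\Phi\circ u^l$ converges to $\Phi\circ u$ weakly in $H^1$, and to $\Phi\circ Tu$ in $L^2(\mu)$. Second, if $\mu\ne0$, then
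\begin{equation}\label{ineq_L2}
\int_Xf^2\,d\m\le C\Big(\E(f)+\int_X|Tf|^2\,d\mu\Big)\qquad\text{for all }f\in H^1.
\end{equation}
To see this, let $\bar f$ be the $\m$-average of $f$. By (A2) and \eqref{ineq_trace}, $\E(f)^{1/2}$ controls $f-\bar f$ in both $L^2(\m)$ and $L^2(\mu)$. Hence the right-hand side of \eqref{ineq_L2} controls $\bar f^{\,2}$ as well.

\subsection{Penalized variations}

Let $\mu$ be a maximizing measure, normalized so that $\la_k(\mu)=1$ and $\mu(X)=\Lambda:=\Lambda_k(X)$. For $\theta\in(0,1)$ consider the convex set
\[
\mathcal C_\theta:=\{(a,\rho)\in\R\times L^\infty(\m):\ 0\le a\le\theta,\ 0\le\rho\le1\}
\]
and the concave functional
\[
J(a,\rho):=a\Lambda+\int_X\rho\,d\m-\frac\Lambda2(1-a)^2-\frac12\int_X\rho^2\,d\m.
\]
The set of pairs in $\mathcal C_\theta$ with $\ind(a\mu+\rho\m)\le k$ contains $(\theta,0)$ and is weakly compact in $\R\times L^2(\m)$. Thus $J$ attains its maximum on this set at some $(a_\theta,\rho_\theta)$. By \eqref{prob_index} we have $a_\theta\Lambda+\int\rho_\theta\,d\m\le\Lambda$. Comparing with $(\theta,0)$, we deduce that
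\begin{equation}\label{eq_limit_param}
a_\theta\to1\quad\text{and}\quad\rho_\theta\to0\text{ in }L^2(\m)\qquad\text{as }\theta\to1^-.
\end{equation}

\begin{proposition}\label{prop_multiplier}
If $a_\theta>0$, there is $u^\theta\in H^1(X;\ell^2)$, with finitely many nonzero components, such that
\begin{equation}\label{eq_utheta}
\E(u^\theta,v)=a_\theta\int_XTu^\theta\cdot Tv\,d\mu+\int_X\rho_\theta\,u^\theta\cdot v\,d\m
\qquad\text{for all }v\in H^1(X;\ell^2),
\end{equation}
and
\begin{equation}\label{ineq_utheta}
\int_X|Tu^\theta|^2\,d\mu\le(2-a_\theta)\Lambda,\qquad
\int_X\rho_\theta|u^\theta|^2\,d\m\le\int_X\rho_\theta\,d\m,\qquad
|u^\theta|^2\ge1-\rho_\theta\quad\m\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript $\theta$ and write $Q:=Q_{a\mu+\rho\m}$. By \eqref{ineq_trace},
\[
Q(f)\ge(1-\theta)\E(f)-(C_\mu+1)\norm{f}_{L^2(\m)}^2.
\]
So $Q$ is a closed form with domain $H^1$, and its spectrum is discrete by (A2). Let $H^1=E_-\oplus E_0\oplus E_+$ be the decomposition according to the sign of the eigenvalues. Then $\dim E_-\le k$, $\dim E_0<\infty$, and $Q$ is $H^1$-coercive on $E_+$.

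To $(a',\rho')\in\mathcal C_\theta$ we associate the directional derivative of $J$ and a bounded quadratic form on $H^1$, namely
\begin{align*}
L&:=\Lambda(2-a)(a'-a)+\int_X(1-\rho)(\rho'-\rho)\,d\m,\\
B(f)&:=(a'-a)\int_X|Tf|^2\,d\mu+\int_X(\rho'-\rho)f^2\,d\m.
\end{align*}
We claim that $L\le0$ whenever $B$ is negative definite on $E_0$. Indeed, in that case, for $f_0\in E_0$, $f_+\in E_+$ and small $t>0$,
\[
(Q-tB)(f_0+f_+)\ge c\norm{f_+}_{H^1}^2+ct\norm{f_0}_{H^1}^2
-Ct\big(\norm{f_0}_{H^1}\norm{f_+}_{H^1}+\norm{f_+}_{H^1}^2\big)\ge0.
\]
Hence the pair $(1-t)(a,\rho)+t(a',\rho')$ still satisfies the index constraint, and maximality gives $L\le0$.

The pairs $(L,B|_{E_0})$ therefore form a convex subset of a finite-dimensional space, disjoint from the open convex cone $\{L>0,\ B|_{E_0}\text{ negative definite}\}$. We separate the two sets by a nonzero linear functional. A functional that is nonnegative on positive forms on $E_0$ can be written as $B\mapsto\sum_iB(u_i)$. So there are $\gamma\ge0$ and finitely many $u_i\in E_0$, with $\gamma$ and the $u_i$ not all zero, such that
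\begin{equation}\label{ineq_separation}
\gamma L\le\sum_iB(u_i)\qquad\text{for all }(a',\rho')\in\mathcal C_\theta.
\end{equation}

Suppose $\gamma=0$. The choice $(a',\rho')=(0,0)$ then gives $\sum_i\E(u_i)\le0$, so all the $u_i$ are constant. But $Q(1)<0$, so $E_0$ contains no nonzero constant, a contradiction. We may thus rescale so that $\gamma=1$.

The map $u^\theta:=(u_i)$ satisfies \eqref{eq_utheta}. The first two inequalities in \eqref{ineq_utheta} follow from \eqref{ineq_separation} with $(a',\rho')=(0,\rho)$ and $(a',\rho')=(a,0)$. For the third, take $a'=a$, and let $\rho'$ equal $1$ on an arbitrary Borel set and $\rho$ elsewhere. This gives $(1-\rho)^2\le(1-\rho)|u^\theta|^2$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exist}]
Proposition \ref{prop_mass}, with $r$ larger than the diameter, shows that $\Lambda_k(X)<\infty$. A weak$^*$ limit of a maximizing sequence for \eqref{prob_index} has mass $\Lambda_k(X)$ and index at most $k$. It still satisfies \eqref{ineq_mass}, so it is nonatomic by (A3). Hence it is maximizing.

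Now let $\mu$ be any maximizing measure, normalized as above. By \eqref{eq_utheta} and \eqref{ineq_utheta},
\[
\E(u^\theta)\le a_\theta(2-a_\theta)\Lambda+\int_X\rho_\theta\,d\m\le\Lambda+o(1)\qquad\text{as }\theta\to1^-.
\]
By \eqref{ineq_L2}, the maps $u^\theta$ are bounded in $H^1(X;\ell^2)$.

Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\m)$ made of eigenfunctions of $\E$, with eigenvalues $\sigma_j\to\infty$. Write $u^\theta=\sum_jc_j^\theta\varphi_j$ with $c_j^\theta\in\ell^2$. Composing with a linear isometry of the target does not affect \eqref{eq_utheta} or \eqref{ineq_utheta}. By the Gram--Schmidt process we may therefore assume that $c_j^\theta$ lies in the span of the first $j$ coordinate vectors. Since $\sum_j(1+\sigma_j)|c_j^\theta|^2$ is bounded, along a sequence $\theta\to1^-$ the maps $u^\theta$ converge to some $u$, strongly in $L^2(\m;\ell^2)$ and weakly in $H^1$. In view of \eqref{eq_limit_param},
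\begin{equation}\label{eq_limit_u}
|u|\ge1\ \ \m\text{-a.e.},\qquad\E(u)\le\Lambda,\qquad
\E(u,v)=\int_XTu\cdot Tv\,d\mu\quad\text{for all }v\in H^1(X;\ell^2).
\end{equation}

Apply \eqref{eq_trace_comp} to a function that is positive on the open unit ball and zero elsewhere. This shows that $|Tu|\ge1$ $\mu$-a.e. Set $r:=|u|$ and $v:=u/|u|$. Again by \eqref{eq_trace_comp}, we have $Tr=|Tu|$ and $Tv=Tu/|Tu|$. Since $\sum_iv_i\nabla v_i=0$, testing \eqref{eq_limit_u} with $v$ gives
\[
\Lambda\le\int_X|Tu|\,d\mu=\int_Xr|\nabla v|^2\,d\m\le\int_Xr^2|\nabla v|^2\,d\m=\E(u)-\E(r)\le\Lambda-\E(r).
\]
Thus $r$ is constant, and equality in the first step forces $r=1$.

Finally, test \eqref{eq_limit_u} with $\phi u$, where $\phi\in\Lip(X)$. We obtain $\int\phi|\nabla u|^2\,d\m=\int\phi\,d\mu$, which is \eqref{eq_mu}. In particular $\mu\ll\m$, so $Tu=u$ $\mu$-a.e., and \eqref{eq_limit_u} says that $u$ is harmonic. Local stability follows from Proposition \ref{prop_local}.
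\end{proof}

\section{Regularity theory for stable harmonic maps}\label{sec_reg}

Until the proof of Theorem \ref{theor_grad}, $X$ is an $\RCD(-1,6)$ space, possibly noncompact. It is proper and geodesic, and it supports a local Poincar\'e inequality and a local Rellich theorem. Sobolev functions with $|\nabla f|\le L$ have $L$-Lipschitz representatives. We shall also use the following known results, in which $C$ is an absolute constant.

\begin{itemize}
\item[(R1)] \emph{Volume comparison} \cite{St}. For $0<s\le r$ one has $\m(B_r(x))\le Ce^{Cr}(r/s)^6\,\m(B_s(x))$.

\item[(R2)] \emph{Heat flow} \cite{JLZ,AGS}. For $0<t\le1$ and $f\in L^2(\m)$, the heat kernel $p_t$ and the heat semigroup $P_t$ satisfy
\[
p_t(x,y)\le\frac{C}{\m(B_{\sqrt t}(x))}\,e^{-\dist(x,y)^2/(5t)},\qquad|\nabla P_tf|^2\le\frac CtP_t(f^2).
\]

\item[(R3)] \emph{Cutoff functions} \cite{MN,AMS}. For $r\le1$ there is $\chi:X\to[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$. Call $f$ a \emph{test function} if it is bounded, Lipschitz, and belongs to $D(\Delta)$ with $\Delta f\in H^1$. Every compact subset of an open set $\Omega$ admits a cutoff with compact support in $\Omega$ which is a test function with bounded Laplacian.

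\item[(R4)] \emph{Second order calculus} \cite[Section 3.3]{Gi}. Every $f\in D(\Delta)$ has a symmetric Hessian, and $\norm{\Hess f}_2^2\le\norm{\Delta f}_2^2+\norm{\nabla f}_2^2$. The Hessian is closed and local, and obeys the Leibniz rule on test functions. If $f,g\in D(\Delta)$ are Lipschitz, then $\langle\nabla f,\nabla g\rangle\in H^1$, with gradient $\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot)$.

\item[(R5)] \emph{Bochner's inequality} \cite{Han}. The tangent module has constant dimension $n\le6$, see \cite{BS}. For every test function $f$ and every nonnegative $\phi\in H^1\cap L^\infty$ with compact support,
\begin{multline*}
-\int\Big(\frac12\langle\nabla\phi,\nabla|\nabla f|^2\rangle+\phi\langle\nabla f,\nabla\Delta f\rangle\Big)d\m\\
\ge\int\phi\Big(|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{6-n}-|\nabla f|^2\Big)d\m.
\end{multline*}
If $n=6$, then $\Delta f=\tr\Hess f$ and the fraction is omitted.

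\item[(R6)] \emph{De Giorgi--Moser theory} \cite{BM,BB}. Let $b$ be measurable with $0<c\le b\le1$. Bounded weak solutions of $\operatorname{div}(b\nabla U)=0$ in a ball are H\"older continuous on compact subsets. The exponent and the norm depend on $b$ and $U$ only through $c$ and $\norm{U}_\infty$. A nonnegative weakly superharmonic function on a ball that vanishes on a set of positive measure is zero.
\end{itemize}

Given a harmonic map $u$, we write $V:=|\nabla u|^2$. By approximation, \eqref{eq_harm} holds for all $\phi\in H^1\cap L^\infty$ with compact support in $\Omega$. Likewise \eqref{ineq_stable}, when assumed, holds for all $\phi\in H^1$ with compact support in $\Omega$.

We first show that any power decay of the scaled energy implies a gradient bound.

\begin{proposition}\label{prop_morrey}
Let $0<r\le1$ and $0<\alpha<1$, and let $u$ be harmonic in $B_{2r}(x)$. Suppose that
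\begin{equation}\label{ineq_morrey}
\fint_{B_s(y)}V\,d\m\le Ms^{2\alpha-2}\qquad\text{for all }y\in B_r(x),\ 0<s\le r.
\end{equation}
Then $V\le M'$ a.e. in $B_{r'}(x)$, where $M'$ and $r'>0$ depend only on $M$, $\alpha$ and $r$. Moreover, every locally H\"older continuous harmonic map has locally bounded gradient.
\end{proposition}

\begin{proof}
We begin with a Caccioppoli inequality. Let $e$ be a unit vector, and suppose that $|u-e|\le1$ on the support of a cutoff function $\phi$, so that $u\cdot e\ge1/2$ there. Test \eqref{eq_harm} with $(u_i-e_i)\phi^2$ and sum over $i$. We get
\[
\int V(u\cdot e)\phi^2\,d\m\le2\int|\phi|\,V^{1/2}|u-e|\,|\nabla\phi|\,d\m,
\]
and hence
\begin{equation}\label{ineq_cacc}
\int V\phi^2\,d\m\le16\int|u-e|^2|\nabla\phi|^2\,d\m.
\end{equation}
Take $e=u(y)$ and $\phi=\chi_{y,s}$. We see that a $C^{0,\alpha}$ bound near $x$ implies \eqref{ineq_morrey} on a smaller ball, with controlled constants. It is therefore enough to prove the first claim. Decreasing $\alpha$, we may assume that $\alpha=\frac34\,2^{-j}$ for an integer $j\ge0$. In the rest of this proof, $C$ depends only on $M$, $\alpha$ and $r$.

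Let $\chi$ be a cutoff as in (R3), equal to $1$ on $B_{r/4}(x)$ and supported in $B_{r/2}(x)$. Then $w:=\chi u$ satisfies, against functions in $H^1\cap L^\infty$,
\[
\Delta w=\Theta:=-\chi Vu+2\langle\nabla\chi,\nabla u\rangle+u\,\Delta\chi,
\qquad|\Theta|\le C(1+V)\mathbf 1_{B_{r/2}(x)}.
\]
We claim that
\[
\fint_{B_s(y)}|\Theta|\,d\m\le C\min\{s,1\}^{2\alpha-2}\qquad\text{for all }y\in X,\ s>0.
\]
Only balls that meet $B_{r/2}(x)$ matter. If $s\le r/2$, the claim follows from \eqref{ineq_morrey}. If $s>r/2$, then $B_s(y)$ contains a ball of radius $r/4$ centered in $B_r(x)$, and the claim follows from (R1) and \eqref{ineq_morrey} for $B_r(x)$.

Sum the Gaussian bound in (R2) over the annuli of width $\sqrt t$ around a point, using (R1). This gives $|P_t\Theta|\le P_t|\Theta|\le Ct^{\alpha-1}$ for $0<t\le1$. Next apply the gradient bound in (R2) to each component of $P_{t/2}\Theta$, and sum the squares. This gives $|\nabla P_t\Theta|\le Ct^{\alpha-3/2}$. In the same way, $|\nabla P_1w|\le C$. Since $\partial_tP_tw=P_t\Theta$, we conclude that, for $0<\tau\le1$,
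\begin{equation}\label{ineq_heat}
|w-P_\tau w|\le C\tau^\alpha,\qquad|\nabla P_\tau w|\le C+C\int_\tau^1t^{\alpha-3/2}\,dt.
\end{equation}

If $\alpha=3/4$, we let $\tau\to0^+$ and obtain $|\nabla w|\le C$, as required. Otherwise $\alpha<1/2$, and $P_\tau w$ is $C\tau^{\alpha-1/2}$-Lipschitz. The choice $\tau=\dist(y,z)^2$ then gives $|w(y)-w(z)|\le C\dist(y,z)^{2\alpha}$ whenever $\dist(y,z)\le1$. By \eqref{ineq_cacc}, the bound \eqref{ineq_morrey} holds on a smaller ball with $2\alpha$ in place of $\alpha$. After $j$ steps we reach the exponent $3/4$.
\end{proof}

We turn to second order estimates. Recall the notation
\[
G=\sum_i\nabla u_i\otimes\nabla u_i,\qquad F=\Big(\frac{13}{15}V^2-\frac15|G|^2\Big)^{1/2}.
\]
The tensor $G$ is nonnegative, has trace $V$ and has rank at most $6$. Hence $V^2/6\le|G|^2\le V^2$, and
\begin{equation}\label{ineq_F}
\frac23V^2\le F^2\le\frac56V^2,\qquad F^2-\big(V^2-|G|^2\big)=\frac2{15}\big(6|G|^2-V^2\big)\ge0.
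\end{equation}
Fix a measurable orthonormal frame of the tangent module, and denote by $\partial_a$, $1\le a\le n$, the corresponding components of the gradient. For $n<a\le6$ we set $\partial_a:=0$. Thus $G_{ab}=\partial_au\cdot\partial_bu$ is a $6\times6$ matrix.

\begin{proposition}\label{prop_bochner}
Let $u$ be harmonic in $\Omega$ with $V\in L^\infty_\loc(\Omega)$. Then $V$ and $|G|^2$ belong to $H^1_\loc(\Omega)$. There is a symmetric, trace-free $6\times6$ matrix $A$, with entries in $L^2_\loc(\Omega;\ell^2)$, such that
\begin{equation}\label{eq_derivatives}
\partial_cV=2\sum_aA_{ca}\cdot\partial_au,\qquad\partial_c|G|^2=4\sum_{a,b}G_{ab}\,A_{ca}\cdot\partial_bu.
\end{equation}
Moreover, for every nonnegative $\phi\in H^1\cap L^\infty$ with compact support in $\Omega$,
\begin{equation}\label{ineq_bochner}
\int\Big(\phi|A|^2+\frac12\langle\nabla\phi,\nabla V\rangle\Big)d\m\le\int\phi\,\big(V^2-|G|^2+V\big)\,d\m.
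\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be a test cutoff as in (R3), and let $w_i:=\chi u_i$. Each $w_i$ is Lipschitz, and
\[
\Delta w_i=-\chi Vu_i+2\langle\nabla\chi,\nabla u_i\rangle+u_i\Delta\chi,\qquad\sum_i\norm{\Delta w_i}_2^2<\infty.
\]
By (R4) and locality, $H:=(\Hess u_i)_i$ is well defined and locally square integrable.

Apply the product rule in (R4) to the partial sums of $V=\sum_i|\nabla u_i|^2$ and $|G|^2=\sum_{i,j}\langle\nabla u_i,\nabla u_j\rangle^2$. Their gradients are dominated by $2V^{1/2}|H|$ and $4V^{3/2}|H|$. Hence both functions are in $H^1_\loc$, and \eqref{eq_derivatives} holds with $H$ in place of $A$ and indices at most $n$. It follows that $\Delta w_i\in H^1$, so the $w_i$ are test functions. Differentiating $\sum_iw_i^2=\chi^2$ once and twice, and using (R4), we find
\[
u\cdot\partial_au=0,\qquad u\cdot H_{ab}=-G_{ab}.
\]

If $n<6$, extend $H$ to a block diagonal $6\times6$ matrix $\widetilde H$ by adding $6-n$ diagonal entries equal to $(\Delta u-\tr H)/(6-n)$. These entries are orthogonal to $u$, since $u\cdot\Delta u=-V=u\cdot\tr H$. If $n=6$, let $\widetilde H:=H$. In both cases $\tr\widetilde H=-Vu$ and $u\cdot\widetilde H=-G$. Therefore $A:=\widetilde H+Gu$ is trace-free, satisfies \eqref{eq_derivatives}, and
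\[
|\widetilde H|^2=|A|^2+|G|^2.
\]
Choose $\chi=1$ near the support of $\phi$, apply (R5) to each $w_i$, and sum over $i$. Since
\[
\sum_i\langle\nabla u_i,\nabla\Delta u_i\rangle=-V^2-\Big\langle\sum_iu_i\nabla u_i,\nabla V\Big\rangle=-V^2,
\]
we obtain \eqref{ineq_bochner}.
\end{proof}

The next inequality is the main point of the argument. What matters is that its constant is less than $1$.

\begin{proposition}\label{prop_kato}
In the setting of Proposition \ref{prop_bochner}, $F\in H^1_\loc(\Omega)$ and
\begin{equation}\label{ineq_kato}
|\nabla F|^2\le\frac{97}{100}\,W\quad\m\text{-a.e.},\qquad\text{where }W:=V|A|^2+\frac12|\nabla V|^2.
\end{equation}
\end{proposition}

\begin{proof}
We know that $F^2\in H^1_\loc$ and $W\in L^1_\loc$. It suffices to prove that $|\nabla F^2|^2\le\frac{97}{100}\cdot4F^2W$, because we can then let $\e\to0^+$ in $\sqrt{F^2+\e}$. This inequality is trivial where $V=0$. Elsewhere, by \eqref{eq_derivatives}, it is an algebraic inequality in $A$ and the vectors $\partial_au$, homogeneous in the latter.

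After a rescaling and a rotation of the frame, we may assume that $V=1$ and $G=\operatorname{diag}(g_1,\dots,g_6)$. Thus $g_a\ge0$ and $\sum_ag_a=1$. For $g_a>0$ the vectors $e_a:=\partial_au/\sqrt{g_a}$ are orthonormal, and we set $x_{ca}:=A_{ca}\cdot e_a$. For $g_a=0$ we set $x_{ca}:=0$. Let
\[
b_a:=\frac{13}{15}-\frac{g_a}5,\qquad D:=F^2=\sum_ag_ab_a\in\Big[\frac23,\frac56\Big].
\]
Then \eqref{eq_derivatives} becomes
\[
\partial_cV=2y_c,\quad y_c:=\sum_a\sqrt{g_a}\,x_{ca},\qquad\qquad
\partial_cF^2=4z_c,\quad z_c:=\sum_ab_a\sqrt{g_a}\,x_{ca}.
\]

The scalar matrix $A\cdot e_a$ is symmetric and trace-free. The squares of its diagonal entries therefore sum to at least $\frac65x_{aa}^2$, and those of its off-diagonal entries sum to at least $2\sum_{c\ne a}x_{ca}^2$. Summing over $a$ and regrouping the terms, we get
\[
W\ge\sum_cW_c,\qquad W_c:=2y_c^2+\frac65x_{cc}^2+2\sum_{a\ne c}x_{ca}^2.
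\]
It remains to show that $4z_c^2\le\frac{97}{100}DW_c$ for each $c$.

Write $z_c=\frac D2y_c+\sum_a(b_a-\frac D2)\sqrt{g_a}\,x_{ca}$. The Cauchy--Schwarz inequality, together with $\frac56=\frac12+\frac13$, gives
\begin{equation}\label{ineq_CS}
4z_c^2\le\Big[\frac{D^2}2+2\sum_ag_a\Big(b_a-\frac D2\Big)^2+\frac43\,g_c\Big(b_c-\frac D2\Big)^2\Big]W_c.
\end{equation}
With respect to the probability weights $g_a$, the numbers $b_a$ have mean $D$. They lie in an interval of length $1/5$, so their variance is at most $1/100$. Hence
\[
2\sum_ag_a\Big(b_a-\frac D2\Big)^2\le\frac{D^2}2+\frac1{50}.
\]
Set $\kappa:=\frac{13}{15}-\frac D2\ge\frac9{20}$. The maximum of $g(\kappa-g/5)^2$ on $[0,5\kappa]\supset[0,1]$ is $\frac{20}{27}\kappa^3$. The bracket in \eqref{ineq_CS} is thus at most
\[
\Psi(D):=D^2+\frac1{50}+\frac{80}{81}\Big(\frac{13}{15}-\frac D2\Big)^3.
\]
The function $\Psi$ is convex on $[2/3,5/6]$, and at the endpoints
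\[
\Psi\Big(\frac23\Big)<\frac49+\frac1{50}+\frac3{20}<\frac{97}{100}\cdot\frac23,\qquad
\Psi\Big(\frac56\Big)=\frac{25}{36}+\frac{11}{100}<\frac{97}{100}\cdot\frac56.
\]
Therefore $\Psi(D)\le\frac{97}{100}D$ on the whole interval.
\end{proof}

We can now prove the gradient estimate for maps already known to be Lipschitz.

\begin{proposition}\label{prop_apriori}
There are absolute constants $C_0$ and $r_0>0$ with the following property. If $u$ is harmonic and stable in $B_4(x)$ and $V\in L^\infty_\loc(B_4(x))$, then $V\le C_0$ a.e. in $B_{r_0}(x)$.
\end{proposition}

\begin{proof}
Let $\beta:=1/100$ and $q:=3+2\beta$. Let $\zeta:=\min\{1,(3-\dist(x,\cdot))_+\}$ and $\psi:=\zeta^q$. The quantities
\[
I:=\int V^{2\beta}W\psi^2\,d\m,\quad
S:=\int V^{1+2\beta}F^2\psi^2\,d\m,\quad
Z:=\int V^{2+2\beta}\big(\psi^2+|\nabla\psi|^2\big)\,d\m
\]
are finite. Take $\phi=V^{1+2\beta}\psi^2$ in \eqref{ineq_bochner}. Using \eqref{ineq_F} and $|\nabla V|^2\le2W$, we obtain
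\begin{equation}\label{ineq_I}
I\le S+Z+\int V^{1+2\beta}\psi\,|\nabla\psi|\,|\nabla V|\,d\m\le S+Z+\sqrt{2IZ}.
\end{equation}

Since $F\le V$, the approximation $(V+\e)^\beta F$ and \eqref{ineq_kato} show that $V^\beta F\in H^1_\loc$, with
\[
|\nabla(V^\beta F)|\le V^\beta\big(|\nabla F|+\beta|\nabla V|\big)\le\vartheta\,V^\beta W^{1/2},\qquad
\vartheta:=\sqrt{\frac{97}{100}}+\frac{\sqrt2}{100}<1.
\]
Testing \eqref{ineq_stable} with $V^\beta F\psi$ therefore gives
\begin{equation}\label{ineq_S}
\sqrt S\le\vartheta\sqrt I+\sqrt Z.
\end{equation}
By \eqref{ineq_I} and \eqref{ineq_S}, $(1-\vartheta^2)I\le4\sqrt{IZ}+2Z$. Hence $I\le CZ$, and then $S\le CZ$.

As $F^2\ge\frac23V^2$, it follows that
\[
\int(V\zeta^2)^q\,d\m\le C\int(V\zeta^2)^{q-1}\,d\m.
\]
By H\"older's inequality,
\[
\int_{B_2(x)}V^q\,d\m\le C\,\m(B_3(x)).
\]
For $y\in B_1(x)$ and $0<s\le1$, Jensen's inequality and (R1) now give
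\[
\fint_{B_s(y)}V\,d\m\le C\Big(\frac{\m(B_3(x))}{\m(B_s(y))}\Big)^{1/q}\le Cs^{-6/q}.
\]
This is \eqref{ineq_morrey} with $\alpha=1-3/q>0$ and absolute constants, so Proposition \ref{prop_morrey} concludes the proof.
\end{proof}

To remove the boundedness assumption, we approximate $u$ by minimizers whose boundary values are pushed into an open hemisphere. The energy identity that identifies the limit is the one behind the uniqueness theory for minimizers into a hemisphere, compare \cite{JK,SS}.

\begin{proposition}\label{prop_approx}
If $u$ is harmonic and stable in $B_5(x)$, then $V\le C_0$ a.e. in $B_{r_0}(x)$.
\end{proposition}

\begin{proof}
Write $B_r=B_r(x)$. If $X=\overline{B_4}$, then \eqref{ineq_stable} with $\phi=1$ gives $V=0$. We may thus assume that $B_5\setminus\overline{B_4}$ is nonempty. Let $H_0$ be the space of functions in $H^1(X)$ that vanish a.e. outside $B_4$.

For $\delta\in[0,1)$, let $\mathcal A_\delta$ be the set of maps $v=(h,w)\in H^1_\loc(B_5;\R\oplus\ell^2)$ such that
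\[
|v|=1\ \text{ a.e. in }B_5,\qquad v=\big(\delta,\sqrt{1-\delta^2}\,u\big)\ \text{ a.e. in }B_5\setminus B_4.
\]
Let $\mathcal D(v):=\int_{B_4}|\nabla v|^2\,d\m$.

\smallskip
\emph{Step 1: compactness.} Let $v^l=(h^l,w^l)\in\mathcal A_{\delta_l}$, with $\delta_l\to\delta<1$ and $\mathcal D(v^l)$ bounded. Along a subsequence, each $w_i^l$ converges to some $w_i$, weakly in $H^1_\loc(B_5)$ and a.e. We claim that
\begin{equation}\label{ineq_lsc}
v:=\big(\sqrt{1-|w|^2},\,w\big)\in\mathcal A_\delta,\qquad\mathcal D(v)\le\liminf_{l\to\infty}\mathcal D(v^l).
\end{equation}
Indeed, for fixed $j$ let
\[
h_j^l:=\Big(1-\sum_{i\le j}(w_i^l)^2\Big)^{1/2}=\big|(h^l,w_{j+1}^l,w_{j+2}^l,\dots)\big|.
\]
The second expression shows that $|\nabla h_j^l|^2+\sum_{i\le j}|\nabla w_i^l|^2\le|\nabla v^l|^2$. The first shows that $h_j^l\to\sqrt{1-|w|^2}$ a.e. when we let $l\to\infty$ and then $j\to\infty$. So \eqref{ineq_lsc} follows from lower semicontinuity.

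\smallskip
\emph{Step 2: the approximating maps.} Let $\delta>0$. By Step 1, $\mathcal D$ has a minimizer $v^\delta=(h,w^\delta)$ in $\mathcal A_\delta$ with $h\ge0$. For a unit vector $e$ and $\phi\in H_0\cap L^\infty$, the variations $(v^\delta+t\phi e)/|v^\delta+t\phi e|$ give
\begin{equation}\label{eq_EL}
\int\langle\nabla(v^\delta\cdot e),\nabla\phi\rangle\,d\m=\int|\nabla v^\delta|^2(v^\delta\cdot e)\,\phi\,d\m.
\end{equation}
Thus $v^\delta$ is harmonic in $B_4$.

Test the equation for $h$ with $(\delta-h)_+\in H_0$. This shows that $(\delta-h)_+$ has zero gradient, so $h\ge\delta$. Next, test it with $\phi^2/h$, where $\phi\in\Lip_c(B_4)$. We get
\[
\int|\nabla v^\delta|^2\phi^2\,d\m
=\int\Big(\frac{2\phi}h\langle\nabla\phi,\nabla h\rangle-\frac{\phi^2}{h^2}|\nabla h|^2\Big)d\m
\le\int|\nabla\phi|^2\,d\m.
\]
Hence $v^\delta$ is stable in $B_4$.

By \eqref{eq_EL}, the function $U:=(v^\delta\cdot e)/h$ solves $\operatorname{div}(h^2\nabla U)=0$ in $B_4$, and $|U|\le1/\delta$. By (R6) it is locally H\"older continuous, uniformly in $e$. So $v^\delta/h$ is locally H\"older continuous. Since $|v^\delta/h|\ge1$, the same is true of its normalization $v^\delta$. Proposition \ref{prop_morrey} shows that $|\nabla v^\delta|$ is locally bounded in $B_4$. Proposition \ref{prop_apriori} then gives a bound independent of $\delta$:
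\begin{equation}\label{ineq_vdelta}
|\nabla v^\delta|^2\le C_0\qquad\text{a.e. in }B_{r_0}.
\end{equation}

\smallskip
\emph{Step 3: identification of the limit.} Let $\bar u:=(0,u)$. Comparison with $(\delta,\sqrt{1-\delta^2}\,u)$ gives $\mathcal D(v^\delta)\le\mathcal D(\bar u)$. Apply Step 1 along a sequence $\delta\to0^+$. We obtain $v=(\sqrt{1-|w|^2},w)\in\mathcal A_0$ with $\mathcal D(v)\le\mathcal D(\bar u)$.

The components of $z:=v-\bar u$ belong to $H_0\cap L^\infty$, and $2\bar u\cdot z=-|z|^2$. Let $Q(f):=\int(|\nabla f|^2-Vf^2)\,d\m$. By \eqref{eq_harm},
\[
0\ge\mathcal D(v)-\mathcal D(\bar u)=\int\big(|\nabla z|^2+2V\,\bar u\cdot z\big)\,d\m=\sum_iQ(z_i).
\]
By stability, $Q$ is nonnegative on $H^1$ functions with compact support in $B_5$. So $Q(|z_i|)=Q(z_i)=0$ for every $i$, and $|z_i|$ lies in the kernel of $Q$. This means that $-\Delta|z_i|=V|z_i|\ge0$ weakly in $B_5$. As $z_i$ vanishes on $B_5\setminus\overline{B_4}$, (R6) gives $z_i=0$.

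Thus $w=u$, and the conclusion follows from \eqref{ineq_vdelta} by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theor_grad}]
Let $r:=\min\{R/10,|K|^{-1/2}\}$, with $r=R/10$ if $K=0$. The rescaled space $(X,\dist/r,\m)$ is an $\RCD(-1,6)$ space. For every $y\in B_{R/2}(x)$, the map $u$ is harmonic and stable in the rescaled ball of radius $5$ centered at $y$. By Proposition \ref{prop_approx}, in the original metric we have $|\nabla u|^2\le C_0/r^2$ a.e. in a neighborhood of $y$. This proves \eqref{ineq_grad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_liouville}]
The manifold $M$ is an $\RCD(0,6)$ space. For some unit vector $e$, the function $h:=u\cdot e$ is positive and solves $-\Delta h=|\nabla u|^2h$. Testing this equation with $\phi^2/h$, as in Step 2 above, shows that $u$ is stable in $M$. It remains to let $R\to\infty$ in \eqref{ineq_grad}.
\end{proof}

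\begin{proof}[Proof of Theorem \ref{theor_main}]
We may assume $K\le0$. By Proposition \ref{prop_exist}, a maximizing measure exists, and every maximizing measure satisfies \eqref{eq_mu} for a locally stable harmonic map $u:X\to\Sp^\infty$. This map is nonconstant, because $\E(u)=\Lambda_k(X)>0$. Theorem \ref{theor_grad} and the compactness of $X$ give $V=|\nabla u|^2\in L^\infty(\m)$, so $u$ is Lipschitz.

Since $V$ is bounded, the operator $-\Delta-V$ has compact resolvent by (A2). Its kernel therefore has a finite orthonormal basis $\varphi_1,\dots,\varphi_d$, and it contains every component of $u$. Hence
\[
u=\sum_{j=1}^dc_j\varphi_j,\qquad c_j:=\int_Xu\,\varphi_j\,d\m\in\ell^2.
\]
So $u$ takes values in the unit sphere of the finite-dimensional space spanned by $c_1,\dots,c_d$.
\end{proof}

\end{document}
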